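\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor1}{Theorem}
\newtheorem{prop1}[theor1]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{asnH}{Assumption (H)}
\newtheorem*{asnG}{Assumption (G)}
\newtheorem*{asnM}{Assumption (M)}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Mo}{\mathbb M_0^{\operatorname{sym}}}
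\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\bb}{\bar{\boldsymbol b}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Homogenization of suspensions without uniform separation]{A short proof of homogenization for\\random suspensions without uniform separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Duerinckx's homogenization theorem for a Stokes fluid containing random rigid particles that may almost touch, including the convergence of the pressure and the corrector results. The narrow gaps are handled by a weighted Poincar\'e inequality in a thin collar around each particle, and the correctors are obtained from the Riesz representation theorem. In dimension $d\ge5$ the argument requires weaker moment bounds on the gaps than the original one.

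\bigskip\noindent
{\sc MSC-class:} 35R60, 76M50, 35Q35, 76D07.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rigid particles immersed in a viscous fluid cannot follow its deformation, so that the mixture resists shear more than the plain fluid does. For stationary ergodic particles that stay at a fixed distance from one another, Duerinckx and Gloria~\cite{DG-19} proved that the mixture is described on large scales by a Stokes system with an effective viscosity. Duerinckx~\cite[Theorem~3]{D} then replaced the separation hypothesis by an inverse moment bound on the gaps, of order $\frac32$ in 3D. This note gives a simpler proof of that theorem.

\medskip
The only earlier proof that we know is the original one, which follows Jikov's treatment of scalar stiff inclusions, see~\cite[Section~8.6]{JKO94}. Divergence-free fields are first extended across the gaps by cutting off vector potentials. Stresses are then extended into the particles by the $\Ld^q$ theory of the Stokes system. As the extended stresses only belong to $\Ld^{2d/(d+2)}$, the div-curl lemma has to be reproved at the critical Sobolev exponent. The correctors, and the strong convergence of the velocity, rely in addition on~\cite{DG-19}. Later works have different hypotheses: the $\Gamma$-convergence proof in~\cite{DG-21} assumes bounds on clusters of close particles and only concerns the velocity, while the network approach of~\cite{GVGL} deals with the scalar problem.

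\medskip
Our proof uses none of the above steps. It rests on two observations.
\begin{enumerate}[---]
\item The gaps can be treated by a scalar inequality. Each particle is surrounded by a collar of fluid that is pinched near the quasi-contacts. Hardy's inequality, applied once across the collar and once along it, gives a weighted Poincar\'e inequality there. By duality, the divergence created by a plain linear cut-off can then be removed inside the collar.
\smallskip\item Stresses need not be extended. We construct the corrector from the dual side, so that its stress is by definition a limit, in the fluid, of square-integrable stationary fields that are divergence-free in the whole space. For such fields, passing to the limit takes one integration by parts. The homogenized equation, the strong convergence of the velocity, and the convergence of the pressure then follow from a single identity, \eqref{eq:key} below.
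\end{enumerate}

Several ingredients are borrowed. The passage from a weighted Poincar\'e inequality to the divergence equation is due to Dur\'an, Muschietti, Russ, and Tchamitchian~\cite{DMRT}; see also~\cite{Duran}, and~\cite{DLG} for weighted estimates in cusps. Correcting a Bogovskii field particle by particle is the scheme of~\cite[Lemma~3.2]{D}. The dual description of effective coefficients for stiff inclusions goes back to Jikov~\cite[Chapter~8]{JKO94}. Oscillating test functions, and the form~\eqref{eq:corr-gen} of the corrector result, are due to Murat and Tartar~\cite{MT}, and exactly admissible recovery sequences are also at the heart of~\cite{DG-21}. Apart from the classical facts listed in Section~\ref{sec:tools}, everything that we use is proved below.

\medskip
Let us now write down the model. Given a bounded Lipschitz domain $U\subset\R^d$, $d\ge3$, and a finite union of particles $\Ic_\e(U)\Subset U$, set
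\[F_\e:=U\setminus\overline{\Ic_\e(U)},\qquad \Rc_\e:=\big\{v\in H^1_0(U)^d:\D(v)=0\text{ in }\Ic_\e(U)\big\}.\]
For a force $f\in\Ld^2(U)^d$, the velocity $u_\e\in\Rc_\e$ and the pressure $S_\e\in\Ld^2(F_\e)$ are determined by $\Div(u_\e)=0$, $\int_{F_\e}S_\e=0$, and
\begin{equation}\label{eq:st-het}
2\int_U\D(u_\e):\D(v)-\int_{F_\e}S_\e\Div(v)=\int_{F_\e}f\cdot v\qquad\text{for all $v\in\Rc_\e$}.
\end{equation}
This is the weak form of the equation $-\triangle u_\e+\nabla S_\e=f$ in $F_\e$, together with the requirement that the stress $2\D(u_\e)-S_\e\Id$ exert no net force or torque on any particle.

\subsection*{Notation}
\begin{enumerate}[\quad$\bullet$]
\item $\D(u)$ is the symmetric part of $\nabla u$, the divergence of a matrix field is taken row by row, and $\nu$ is the unit normal pointing out of a particle. We write $\Mo$ for the symmetric trace-free matrices, and we fix an orthonormal basis $\Ec$ of this space. Balls are denoted by $B_r(x)$, where we omit $r=1$ and $x=0$.
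\item Throughout, $p:=\frac{2d}{d-2}$ and $\alpha:=\frac{2d}{d+2}$, so that $\frac1p+\frac1\alpha=1$ and $\frac1p+\frac1d=\frac12$.
\item We set $G^\e:=G(\frac\cdot\e)$. If $G_E$ depends linearly on $E\in\Mo$ and if $\xi$ is an $\Mo$-valued field, we set $G^\e_\xi:=\sum_{E\in\Ec}(E:\xi)\,G_E^\e$.
\item Constants in $\lesssim$ and $\simeq$ depend on $d$, $U$, and the parameter $\delta$ below. In Theorem~\ref{th:main} and Section~\ref{sec:hom} they may also depend on the law of the suspension.
\end{enumerate}

\section{Main results}

\subsection{Assumptions}
The particles are random connected open sets $I_n\subset B(x_n)$, and we set $\Ic:=\bigcup_nI_n$ and $\lambda:=\E[\mathds1_\Ic]<1$. A deterministic $\delta\in(0,1]$ is fixed.

\begin{asnH}[General conditions]
The family $\{(x_n,I_n)\}_n$ is stationary and ergodic. The particles have disjoint closures and connected boundaries, and they satisfy the interior and exterior ball conditions with radius $\delta$.
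\end{asnH}

Connectedness of the boundaries is implicit in~\cite{D}, where the fluid domain is taken to be connected; without it the pressure would not be unique. As in~\cite{D}, we let $\Ic_\e(U):=\bigcup_{n\in\Nc_\e}\e I_n$ for $0<\e\le1$, where $\Nc_\e$ is any random set of indices with
\[\big\{n:I_n\subset\tfrac1\e U,~\dist(I_n,\partial\tfrac1\e U)\ge\delta\big\}\subset\Nc_\e\subset\big\{n:I_n\subset\tfrac1\e U\big\}.\]
In particular, the set $F_\e\cap\e\Ic$ lies within distance $3\e$ of $\partial U$. For $n\in\Nc_\e$, the obstacles seen by $I_n$, and its distance to them, are
\[K_n:=(\R^d\setminus\tfrac1\e U)\cup\textstyle\bigcup_{m\ne n}\overline{I_m},\qquad\rho_n:=1\wedge\dist(I_n,K_n).\]
Their dependence on $\e$ is left implicit. The next condition says that gaps open at least quadratically away from a bounded number of points.

\begin{asnG}[Non-degenerate gaps]
For all $\e$ and $n\in\Nc_\e$, there is a nonempty set $Z_n\subset\partial I_n$, whose points are at distance at least $\delta$ from one another, such that
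\[\dist(y,K_n)\ge\delta\dist(y,Z_n)^2\qquad\text{for all $y\in\partial I_n$}.\]
\end{asnG}

\begin{asnM}[Moment bound]
With $\gamma:=\frac32$ if $d=3$ and $\gamma:=\frac d4$ if $d\ge4$, we have almost surely
\[\Lambda:=\limsup_{\e\downarrow0}\Lambda_\e<\infty,\qquad\text{where}\quad\Lambda_\e:=\Big(1+\e^d\sum_{n\in\Nc_\e}\rho_n^{-\gamma}\Big)^\frac1d.\]
\end{asnM}

These assumptions follow from those of~\cite[Theorem~3]{D}, as we check in Section~\ref{sec:geom}. The exponent $\gamma$ is that of~\cite{D} for $d=3,4$. For $d\ge5$ it is smaller than the exponent $\frac d2-1$ required there, and $d=6$ is no longer exceptional. We only consider $\e$ so small that $\Lambda_\e<\infty$. Then $F_\e$ is a connected Lipschitz domain and~\eqref{eq:st-het} is well posed.

\subsection{Construction of correctors}
The following are the objects of~\cite[Theorem~1]{D}. They exist under a weaker moment bound, see Remark~\ref{rem:weak}.

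\begin{theor1}[Correctors]\label{th:cor}
Assume \emph{(H), (G), (M)}, and let $E\in\Mo$. Among the fields $\psi\in\Ld^2(\Omega;H^1_\loc(\R^d)^d)$ with stationary gradient such that
\[\Div(\psi)=0,\qquad(\D(\psi)+E)|_\Ic=0,\qquad\E[\nabla\psi]=0,\qquad\textstyle\int_B\psi=0,\]
the energy $\E[|\!\D(\psi)+E|^2]$ has a unique minimizer $\psi_E$. Set $q_E:=\D(\psi_E)+E$. There is a unique stationary $\Sigma_E\in\Ld^\alpha(\Omega)$, vanishing on $\Ic$ and with $\E[\Sigma_E]=0$, such that the stress $\sigma_E:=2q_E-\Sigma_E\Id$ almost surely satisfies
\begin{equation}\label{eq:cor}
\int_{\R^d}\sigma_E:\D(v)=0\qquad\text{for all $v\in C^1_c(\R^d)^d$ with $\D(v)|_\Ic=0$}.
\end{equation}
These fields are linear in $E$, and the formulas
\begin{equation}\label{eq:eff}
E':\Bb E:=\E[q_{E'}:q_E],\qquad\bb:E:=\frac1d\,\E\bigg[\sum_n\frac{\mathds1_{I_n}}{|I_n|}\int_{\partial I_n}(x-x_n)\cdot\sigma_E\nu\bigg]
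\end{equation}
define a symmetric positive-definite map $\Bb$ on $\Mo$ and a matrix $\bb\in\Mo$.
\end{theor1}

\subsection{Homogenization result}
Let $(\bar u,\bar S)\in H^1_0(U)^d\times\Ld^2(U)$ be the solution of
\begin{equation}\label{eq:st-hom}
-\Div(2\Bb\D(\bar u))+\nabla\bar S=(1-\lambda)f,\qquad\Div(\bar u)=0,\qquad\textstyle\int_U\bar S=0.
\end{equation}

\begin{theor1}[Homogenization]\label{th:main}
Assume \emph{(H), (G), (M)}, and let $f\in\Ld^2(U)^d$. The following hold almost surely as $\e\downarrow0$.
\begin{enumerate}[(i)]
\item $u_\e\cvf\bar u$ weakly in $H^1_0(U)$, and $(S_\e-\bar S-\bb:\D(\bar u))\mathds1_{F_\e}\cvf0$ weakly in $\Ld^\alpha(U)$.
\smallskip\item For all $\xi\in\Ld^\infty(U;\Mo)$,
\begin{multline}\label{eq:corr-gen}
\limsup_{\e\downarrow0}\Big(\|\nabla u_\e-\nabla\bar u-(\nabla\psi)^\e_\xi\|_{\Ld^2(U)}+\|S_\e-\bar S-\bb:\D(\bar u)-\Sigma^\e_\xi\|_{\Ld^\alpha(F_\e)}\Big)\\
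\lesssim\Lambda\|\xi-\D(\bar u)\|_{\Ld^2(U)}.
\end{multline}
\item If $f\in\Ld^r(U)^d$ for some $r>d$, then for all open $V\Subset U$,
\begin{equation}\label{eq:corr}
\|u_\e-\bar u-\e\psi^\e_{\D(\bar u)}\|_{H^1(V)}+\|S_\e-\bar S-\bb:\D(\bar u)-\Sigma^\e_{\D(\bar u)}\|_{\Ld^\alpha(V\cap F_\e)}\to0.
\end{equation}
This also holds for $V=U$ whenever $\bar u\in W^{2,r}(U)^d$, in particular if $\partial U$ is smooth.
\end{enumerate}
\end{theor1}

\begin{rem}\label{rem:Lip}
In~\cite{D}, the convergence~\eqref{eq:corr} is stated with $V=U$ for every Lipschitz domain. In that generality it is false, because the first norm can be infinite; see Section~\ref{sec:edge}. Some proviso such as the one in~(iii) is thus needed, and~(ii) is a substitute that holds without it. Note also that stationarity gives $\E\|(\nabla\psi)^\e_\xi\|_{\Ld^2(U)}+\E\|\Sigma^\e_\xi\|_{\Ld^\alpha(U)}\lesssim\|\xi\|_{\Ld^2(U)}$. Hence, for any Lipschitz $U$ and $f\in\Ld^2(U)^d$, both norms in~\eqref{eq:corr-gen} with $\xi=\D(\bar u)$ tend to $0$ in probability.
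\end{rem}

\subsection{Technical tools}\label{sec:tools}
The main tool is the following deterministic statement. It allows us to prescribe at the same time the divergence of a field and its strain in the particles.

\begin{prop1}[Prescribed divergence and strain]\label{prop:key}
Assume \emph{(H), (G)}, and fix a realization. Let $g\in\Ld^p(U)$ with $\int_Ug=0$, and let $v\in W^{1,\infty}(\Ic_\e(U))^d$ satisfy $\Div(v)=g$ in $\Ic_\e(U)$. Then there is $w\in H^1_0(U)^d$ with $\Div(w)=g$ in $U$, with $\D(w)=\D(v)$ in $\Ic_\e(U)$, and
\[\|\nabla w\|_{\Ld^2(U)}\lesssim\Lambda_\e\Big(\|g\|_{\Ld^p(U)}^p+\e^d\sum_{n\in\Nc_\e}\|\!\D(v)\|_{\Ld^\infty(\e I_n)}^p\Big)^\frac1p.\]
In particular, for all $Q\in\Ld^\alpha(F_\e)$ there is $w\in\Rc_\e$ such that
\begin{equation}\label{eq:infsup}
\Big\|Q-\fint_{F_\e}Q\Big\|_{\Ld^\alpha(F_\e)}=\int_{F_\e}Q\Div(w),\qquad\|\!\Div(w)\|_{\Ld^p(U)}\le2,\qquad\|\nabla w\|_{\Ld^2(U)}\lesssim\Lambda_\e.
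\end{equation}
\end{prop1}

Besides the inequalities of Poincar\'e, Sobolev, Morrey, and Hardy, we take the following classical facts for granted. None of them involves close particles.
\begin{enumerate}[(a)]
\item Let $O$ be a bounded Lipschitz domain and $1<s<\infty$. Every $g\in\Ld^s(O)$ with zero mean is the divergence of some $b\in W^{1,s}_0(O)^d$ with $\|\nabla b\|_{\Ld^s}\le C\|g\|_{\Ld^s}$, where $C$ is invariant under dilations of $O$ (Bogovskii). Divergence-free fields of class $C^\infty_c(O)$ are dense in those of class $H^1_0(O)$. A distribution whose gradient is in $H^{-1}(O)$ belongs to $\Ld^2(O)$. See~\cite[Chapter~III]{Galdi} and~\cite{ACM}.
\smallskip\item By the ball conditions, the normal coordinates $(y,t)\mapsto y+t\nu(y)$ are bi-Lipschitz on $\partial I_n\times[-\frac\delta2,\frac\delta2]$, uniformly in $n$. Morrey's inequality on $I_n$ is uniform in $n$, and so is Korn's inequality $\inf_R\|v-R\|_{W^{1,s}(I_n)}\lesssim_s\|\!\D(v)\|_{\Ld^s(I_n)}$, where $R$ runs over rigid motions and $1<s<\infty$; see e.g.~\cite{DRS}.
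\smallskip\item If $G\in\Ld^s(\Omega)$ is stationary, $1\le s<\infty$, then almost surely $G^\e\cvf\E[G]$ in $\Ld^s_\loc$ and $|G^\e|^s\cvf\E[|G|^s]$ in $\Ld^1_\loc$. Stationary gradients $\nabla\psi$ with zero expectation form a closed subspace of $\Ld^2(\Omega)^{d\times d}$, whose orthogonal complement consists of the divergence-free stationary fields. If $\int_B\psi=0$, they satisfy $\e\psi^\e\to0$ in $\Ld^2_\loc$ almost surely. See~\cite[Chapter~7]{JKO94}.
\smallskip\item If $f\in\Ld^r(U)^d$ with $2\le r<\infty$, the solution of the constant-coefficient system~\eqref{eq:st-hom} belongs to $W^{2,r}_\loc(U)^d$, and to $W^{2,r}(U)^d$ if $\partial U$ is smooth~\cite{ADN}. This is only used for Theorem~\ref{th:main}(iii).
\end{enumerate}

\section{Prescribed divergence and strain}

In this section we prove Proposition~\ref{prop:key}. We work at the scale of the particles, in $O:=\frac1\e U$. For $n\in\Nc_\e$, define a weight, a height, and a collar by
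\[\ell_n:=\sqrt{\rho_n}+\dist(\cdot,Z_n),\qquad h_n:=\tfrac\delta{20}\ell_n^2,\qquad T_n:=\big\{y+t\nu(y):y\in\partial I_n,~0<t<h_n(y)\big\}.\]
By~(G), we have $\dist(\cdot,K_n)\ge\frac\delta4\ell_n^2=5h_n$ on $\partial I_n$, so the sets $\overline{I_n\cup T_n}$ are disjoint and contained in $O$. On $\partial I_n$ we also have $\ell_n\le3$, hence $h_n\le\frac\delta6\ell_n\le\frac\delta2$. As $\ell_n$ is $1$-Lipschitz,
\begin{equation}\label{eq:ell}
\ell_n(y+t\nu(y))\simeq\ell_n(y)\qquad\text{for $y\in\partial I_n$ and $|t|\le\tfrac\delta6\ell_n(y)$}.
\end{equation}
Finally, $\sharp Z_n\lesssim1$, and therefore $|T_n|\simeq1$. The local form of the proposition is as follows.

\begin{lem}[Extension to the collar]\label{lem:ext}
Every $v\in H^1(I_n)^d$ has an extension $P_nv\in H^1(\R^d)^d$ that vanishes outside $\overline{I_n\cup T_n}$, has constant divergence $-|T_n|^{-1}\int_{I_n}\Div(v)$ in $T_n$, and satisfies
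\begin{equation}\label{eq:ext}
\int_{\R^d}|\nabla P_nv|^2\lesssim\int_{I_n}\big(\ell_n^{-3}|\nabla v|^2+\ell_n^{-5}|v|^2\big).
\end{equation}
\end{lem}

We drop the index $n$ in the next two subsections, and we set $d_T:=\dist(\cdot,\partial T)$.

\subsection{Poincar\'e inequality in a collar}

\begin{lem}\label{lem:poinc}
For all Lipschitz functions $\pi$ on $\overline T$,
\[\inf_{c\in\R}\int_T\ell^2|\pi-c|^2\lesssim\int_Td_T^2|\nabla\pi|^2.\]
\end{lem}

\begin{proof}
We split the proof into three steps.

\step1 Hardy's inequality.\\
Let $A$ be either an interval $(0,r)$ or the ball $\{|x|<r\}$ of $\R^{d-1}$. Let $\omega=1$, or $\omega=(a+|x|)^4$ with $a\ge0$. We claim that for Lipschitz functions $m$,
\begin{equation}\label{eq:hardy}
\int_A\omega|m-c|^2\lesssim\int_A\omega|x|^2|\nabla m|^2,\qquad c:=\fint_{A\setminus\frac12A}m.
\end{equation}
Let $u:=\chi(m-c)$ with $\chi:=1\wedge(2-\frac2r|x|)$. As $\Div(\omega x)\ge\omega$, we have $\int_A\omega u^2\le-2\int_A\omega u\,x\cdot\nabla u$, and thus $\int_A\omega u^2\le4\int_A\omega|x|^2|\nabla u|^2$. This gives~\eqref{eq:hardy} up to an error $\int_{A\setminus\frac12A}\omega|m-c|^2$. The error is controlled by the usual Poincar\'e inequality, since $A\setminus\frac12A$ is connected (here we use $d\ge3$) and $\omega$ only varies by a bounded factor on this set.

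\step2 Across the collar.\\
Write $\pi=\pi(y,t)$ in normal coordinates, and let $m(y):=3\int_{1/3}^{2/3}\pi(y,sh(y))\,ds$ be its average over the middle third of the normal segment. As $h$ is uniformly Lipschitz, we have $d_T\gtrsim t\wedge(h-t)$ and $|\nabla m|\lesssim\fint_{h/3}^{2h/3}|\nabla\pi|\,dt$. Apply~\eqref{eq:hardy} with $\omega=1$ to the intervals $(0,\frac23h)$ and $(\frac13h,h)$, with origin at $0$ and at $h$ respectively. In both cases $c=m(y)$. Together with the bound on $\nabla m$, this yields for almost all $y\in\partial I$,
\[\int_0^h|\pi-m|^2\,dt+h^3|\nabla m|^2\lesssim\int_0^hd_T^2|\nabla\pi|^2\,dt.\]
Integrate over $\partial I$. In view of~\eqref{eq:ell} and $h\simeq\ell^2\lesssim1$, it only remains to prove
\begin{equation}\label{eq:surf}
\inf_{c\in\R}\int_{\partial I}\ell^4|m-c|^2\lesssim\int_{\partial I}\ell^6|\nabla m|^2.
\end{equation}

\step3 Along the collar.\\
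Call cap of radius $r\le\frac\delta4$ at $y\in\partial I$ the piece of $\partial I$ around $y$ that is a graph over the tangent disc of radius $r$. On the cap of radius $\frac\delta4$ at a point $z\in Z$ we have $\ell=\sqrt\rho+|\cdot-z|$, so~\eqref{eq:surf} holds on this cap by~\eqref{eq:hardy} with $a=\sqrt\rho$. On a cap of radius $\frac\delta{100}$ at a point $y$ with $\dist(y,Z)\ge\frac\delta{20}$ we have $\ell\simeq1$, and~\eqref{eq:surf} is the usual Poincar\'e inequality.

Choose a bounded number of caps of these two kinds such that the concentric caps of half the radius cover $\partial I$. If two half caps meet, the full caps share a set of area $\gtrsim1$, on which $\int\ell^4\gtrsim1$ because $\sharp Z\lesssim1$. The corresponding constants $c$ therefore differ by $\lesssim(\int_{\partial I}\ell^6|\nabla m|^2)^{1/2}$. As $\partial I$ is connected, \eqref{eq:surf} follows.
\end{proof}

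\subsection{Proof of Lemma~\ref{lem:ext}}
We split the proof into two steps, the first of which is the argument of~\cite{DMRT}.

\step1 For all $g\in\Ld^2(T)$ with $\int_Tg=0$, there is $b\in H^1_0(T)^d$ such that
\begin{equation}\label{eq:bog}
\Div(b)=g,\qquad\|\nabla b\|_{\Ld^2(T)}\lesssim\|g/\ell\|_{\Ld^2(T)}.
\end{equation}
By Lemma~\ref{lem:poinc}, we have $|\int_Tg\pi|\lesssim\|g/\ell\|_{\Ld^2(T)}\|d_T\nabla\pi\|_{\Ld^2(T)}$ for all $\pi\in C^\infty_c(T)$. The Riesz theorem then provides a vector field $X$ with $\Div(X)=g$ in $T$ and $\|X/d_T\|_{\Ld^2(T)}\lesssim\|g/\ell\|_{\Ld^2(T)}$. Let $\{\chi_i\}_i$ be a Whitney partition of unity of $T$, so that $|\nabla\chi_i|\lesssim d_T^{-1}$ and $\chi_i\in C^\infty_c(Q_i)$ for cubes $Q_i\Subset T$ with bounded overlap. Each function $\Div(\chi_iX)=\chi_ig+X\cdot\nabla\chi_i$ has zero mean, so by~(a) it is the divergence of some $b_i\in H^1_0(Q_i)^d$ with
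\[\|\nabla b_i\|_{\Ld^2(Q_i)}\lesssim\|g\|_{\Ld^2(Q_i)}+\|X/d_T\|_{\Ld^2(Q_i)}.\]
The sum $b:=\sum_ib_i$ converges in $H^1_0(T)^d$ and satisfies~\eqref{eq:bog}.

\step2 Conclusion.\\
Extend $v$ by reflection and linear cut-off,
\[\tilde v(y+t\nu(y)):=\big(1-\tfrac t{h(y)}\big)\,v(y-t\nu(y))\qquad\text{in $T$},\]
and by $0$ outside. By~\eqref{eq:ell} and $h\simeq\ell^2$,
\[\int_T\ell^{-2}|\nabla\tilde v|^2\lesssim\int_{\partial I}\int_0^{h(y)}\big(\ell^{-2}|\nabla v|^2+\ell^{-6}|v|^2\big)(y-t\nu(y))\,dt\,dy.\]
On the inward normal segment of length $\frac\delta6\ell(y)\ge h(y)$, the one-dimensional Sobolev inequality reads $\sup|v|^2\lesssim\int(\ell|\nabla v|^2+\ell^{-1}|v|^2)\,dt$. Multiplying it by $h\ell^{-6}\simeq\ell^{-4}$, we see that $\int_T\ell^{-2}|\nabla\tilde v|^2$ is bounded by the right-hand side of~\eqref{eq:ext}. As $|T|\simeq1$ and $\int_T\ell^{-2}\lesssim1$, so is $\int_T\ell^{-2}g^2$ for $g:=\Div(\tilde v)-\fint_T\Div(\tilde v)$. We set $Pv:=\tilde v-b$ with $b$ as in~\eqref{eq:bog}. The value of its divergence in $T$ follows from $\int_{\R^d}\Div(Pv)=0$.\qed

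\subsection{Proof of Proposition~\ref{prop:key}}
We rescale $g$ and $v$ to $O=\frac1\e U$, and we extend elements of $W^{1,p}_0(O)$ by zero. Polar coordinates around the points of $Z_n$ give
\[\|\ell_n^{-3}\|_{\Ld^{d/2}(I_n)}\lesssim\rho_n^{-\frac12}\le\rho_n^{-\frac{2\gamma}d},\qquad\|\ell_n^{-5}\|_{\Ld^1(I_n)}\lesssim\rho_n^{-\frac{2\gamma}d},\]
which is where the value of $\gamma$ comes from. By H\"older's inequality, \eqref{eq:ext} then yields
\begin{equation}\label{eq:ext2}
\|\nabla P_nu\|_{\Ld^2(\R^d)}\lesssim\rho_n^{-\frac\gamma d}N_n(u),
\end{equation}
in terms of the norm
\[N_n(u):=\|\nabla u\|_{\Ld^p(I_n)}+\inf_{u=u_1+u_2}\big(\|u_1\|_{\Ld^\infty(I_n)}+\|u_2/\ell_n\|_{\Ld^p(I_n)}\big).\]
We claim that there are $b\in W^{1,p}_0(O)^d$ and vectors $V_n\in\R^d$ such that
\begin{equation}\label{eq:claim}
\Div(b)=g,\qquad\|\nabla b\|_{\Ld^p(O)}^p+\sum_{n\in\Nc_\e}N_n(b-V_n)^p\lesssim\|g\|_{\Ld^p(O)}^p.
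\end{equation}
We first conclude from this claim, and then prove it.

\step1 Conclusion.\\
By the Korn and Morrey inequalities in $W^{1,2d}(I_n)$, there are rigid motions $R_n$ with $N_n(v-R_n)\lesssim\|\!\D(v)\|_{\Ld^\infty(I_n)}$. Set
\[w:=b+\sum_{n\in\Nc_\e}P_n(v-R_n-b+V_n).\]
Then $\D(w)=\D(v)$ in each $I_n$. The argument of $P_n$ is divergence-free in $I_n$, so its extension is divergence-free in $\R^d$, and $\Div(w)=g$. As the extensions have disjoint supports, \eqref{eq:ext2}, \eqref{eq:claim}, and H\"older's inequality give
\[\|\nabla w\|_{\Ld^2(O)}\lesssim\Big(|O|+\sum_{n\in\Nc_\e}\rho_n^{-\gamma}\Big)^\frac1d\Big(\|g\|_{\Ld^p(O)}^p+\sum_{n\in\Nc_\e}\|\!\D(v)\|_{\Ld^\infty(I_n)}^p\Big)^\frac1p.\]
Scaling back to $U$, this is the stated bound. For~\eqref{eq:infsup}, choose $G$ in the unit ball of $\Ld^p(F_\e)$ that realizes the $\Ld^\alpha$ norm of $Q-\fint_{F_\e}Q$, and take $g:=(G-\fint_{F_\e}G)\mathds1_{F_\e}$ and $v:=0$.

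\step2 Proof of~\eqref{eq:claim} for $d\ne4$.\\
Let $b$ be given by~(a) and let $V_n:=\fint_{B(x_n)}b$. Then $N_n(b-V_n)\lesssim\|\nabla b\|_{\Ld^p(B(x_n))}$. For $d=3$ we have $p>d$, and this is Morrey's inequality. For $d\ge5$ we have $p<d$, and this is Hardy's inequality at each point of $Z_n$. It remains to sum over $n$, as the balls $B(x_n)$ have bounded overlap.

\step3 Proof of~\eqref{eq:claim} for $d=4$.\\
Now $p=d$ and both inequalities fail.\footnote{This borderline case is $r=2$, $\alpha=\frac43$ in the notation of~\cite{D}, and it lies just outside the range of the extension theorem proved there. Related and much more general results on the divergence equation at the critical exponent can be found in~\cite{BB,JKK}; we do not need them.} We restore Hardy's inequality by adding a divergence-free field to $b$, starting with the case of one point. Given $Y\in W^{1,p}(B)^d$, we construct $Y'$ that coincides with $Y$ near $\partial B$ and satisfies
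\begin{equation}\label{eq:point}
\Div(Y')=\Div(Y),\qquad\|\nabla Y'\|_{\Ld^p(B)}+\|Y'/|x|\|_{\Ld^p(B)}\lesssim\|Y\|_{W^{1,p}(B)}.
\end{equation}
Fix $\chi\in C^\infty_c(B)$ with $\chi=1$ in $B_{1/2}$. For $m\in\R^d$, the field $\Theta(x)m:=\frac1{d-1}\Div(\chi\,(m\otimes x-x\otimes m))$ is divergence-free and equals $m$ in $B_{1/2}$. Let $m_k$ be the average of $Y$ on $A_k:=B_{2^{-k}}\setminus B_{2^{-k-1}}$, let $m_{-1}:=0$, and set
\[Y':=Y-\sum_{k\ge0}\Theta(2^k\cdot)(m_k-m_{k-1}).\]
On $A_k$ this reduces to $Y'=Y-m_{k-1}-\Theta(2^k\cdot)(m_k-m_{k-1})$. For $k\ge1$, Poincar\'e's inequality thus gives $\|\nabla Y'\|_{\Ld^p(A_k)}+2^k\|Y'\|_{\Ld^p(A_k)}\lesssim\|\nabla Y\|_{\Ld^p(A_k\cup A_{k-1})}$, and~\eqref{eq:point} follows by summation.

Next, let $b$ be given by~(a), let $d_O:=\dist(\cdot,\R^d\setminus O)$, and recall Hardy's boundary inequality $\|b/d_O\|_{\Ld^p(O)}\lesssim\|\nabla b\|_{\Ld^p(O)}$. Let $\zeta:=1\wedge(d_O-2)_+$, let $b_1$ be the convolution of $\zeta b$ with a mollifier supported in $B$, and set $b_2:=b-b_1$ and $V_n:=b_1(x_n)$. We have $\|\nabla(\zeta b)\|_{\Ld^p(O)}\lesssim\|g\|_{\Ld^p(O)}$ and $N_n(b_1-V_n)\lesssim\|\nabla(\zeta b)\|_{\Ld^p(B_2(x_n))}$, so $b_1$ obeys the estimate in~\eqref{eq:claim}. Writing $b_2=(1-\zeta)b+(\zeta b-b_1)$, where the last term is supported in $\{d_O\ge1\}$, we also find
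\begin{equation}\label{eq:b2}
\|\nabla b_2\|_{\Ld^p(O)}+\|b_2/\omega\|_{\Ld^p(O)}\lesssim\|g\|_{\Ld^p(O)}
\end{equation}
for $\omega=\omega_0:=1\wedge d_O$.

The set $Z:=\bigcup_nZ_n$ has a bounded number of points in any unit ball. It thus splits into $L\lesssim1$ classes $Z^1,\ldots,Z^L$, in each of which points are at mutual distance at least $1$. Let $\omega_j:=\omega_{j-1}\wedge\dist(\cdot,Z^j)$, and suppose that~\eqref{eq:b2} holds for $\omega=\omega_{j-1}$. For $z\in Z^j$, the balls $B_{r_z}(z)$ with $r_z:=\frac12\omega_{j-1}(z)$ are disjoint and contained in $O$. In each of them $\omega_{j-1}\simeq r_z$ and $\omega_j=|\cdot-z|$, while outside their union $\omega_j\ge\frac13\omega_{j-1}$. Modifying $b_2$ in these balls by the rescaled version of~\eqref{eq:point}, we obtain~\eqref{eq:b2} for $\omega=\omega_j$ without changing $\Div(b_2)$. After $L$ rounds, as $\omega_L\le\ell_n$ for all $n$, the field $b_1+b_2$ satisfies~\eqref{eq:claim}.\qed

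\section{Homogenization}\label{sec:hom}

\subsection{Construction of correctors}
Let $\Hc$ be the Hilbert space of stationary symmetric matrix fields in $\Ld^2(\Omega)$. Let $\Sc\subset\Hc$ consist of the fields that are divergence-free in the whole of $\R^d$, and let $\Pc\subset\Hc$ consist of the fields $\D(\psi)$ with $\nabla\psi\in\Ld^2(\Omega)^{d\times d}$ stationary and $\E[\nabla\psi]=0$. For such $\psi$, the field $(\nabla\psi)^T-\Div(\psi)\Id$ is divergence-free, hence orthogonal to $\nabla\psi$, which gives $\E[|\nabla\psi|^2]\le2\E[|\!\D(\psi)|^2]$. So $\Pc$ is closed, and~(c) yields
\[\Pc=\Sc^\perp.\]
Any $J\in\Hc$ can be written uniquely as
\[J=\Pi J-\pi_J\Id+J\mathds1_\Ic,\]
where $\Pi J$ is trace-free, $\pi_J$ is scalar, and both vanish on $\Ic$. These are the viscous stress and the pressure of $J$ in the fluid, and $\Pi$ is an orthogonal projection on $\Hc$. Let $\Sc_0:=\{J\in\Sc:\E[\pi_J]=0\}$, so that $\Sc=\Sc_0+\R\Id$.

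We also need to give a meaning to the boundary integrals in~\eqref{eq:eff}. Let $\tau\in\Hc$, let $\pi\in\Ld^1(\Omega)$ be stationary, and assume that $\sigma:=\tau-\pi\Id$ is divergence-free in $\R^d\setminus\overline\Ic$. By~(a), $\sigma$ is square-integrable in an outer neighborhood of each $\partial I_n$, so its trace $\sigma\nu\in H^{-1/2}(\partial I_n)^d$ from the fluid side is defined. We set
\[s_n(\sigma):=\int_{\partial I_n}\sigma\nu\otimes(x-x_n),\qquad s(\sigma):=\sum_n\frac{\mathds1_{I_n}}{|I_n|}s_n(\sigma).\]

\begin{lem}[A priori bounds]\label{lem:apriori}
For $\sigma=\tau-\pi\Id$ as above, and for $J\in\Sc_0$,
\begin{align}
\E[|s(\sigma)|]&\lesssim\|\tau\|_{\Ld^2(\Omega)}+\|\pi\|_{\Ld^1(\Omega)},\label{eq:stresslet}\\
\|\pi_J\|_{\Ld^\alpha(\Omega)}+|\E[J]|&\lesssim\|\Pi J\|_{\Ld^2(\Omega)},\label{eq:apriori}\\
\E[J]&=\E[\Pi J]+\E[s(\Pi J-\pi_J\Id)].\label{eq:mean}
\end{align}
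\end{lem}

\begin{proof}
By~(M), there is a deterministic $\Lambda_0$ such that $\Lambda\le\Lambda_0$ with positive probability. By the ergodic theorem, the above expectations can be computed as spatial averages of a typical realization in this event. We may thus assume $\Lambda\lesssim1$.

For $n\in\Nc_\e$ and a matrix $M$ with $|M|\le1$, Green's formula in the collar reads
\[M:s_n(\sigma)=-\int_{T_n}\sigma:\nabla P_n(M(\cdot-x_n)).\]
The extension has bounded divergence in $T_n$, so~\eqref{eq:ext2} gives $|s_n(\sigma)|\lesssim\rho_n^{-\gamma/d}\|\tau\|_{\Ld^2(T_n)}+\|\pi\|_{\Ld^1(T_n)}$. As $\e^d\sharp\Nc_\e\lesssim1$, we deduce
\[\e^d\sum_{n\in\Nc_\e}|s_n(\sigma)|\lesssim\Lambda_\e\|\tau^\e\|_{\Ld^2(U)}+\|\pi^\e\|_{\Ld^1(U)},\]
and~\eqref{eq:stresslet} follows as $\e\downarrow0$. For $J\in\Sc_0$, Green's formula in the particle gives $s_n(\Pi J-\pi_J\Id)=\int_{I_n}J$. The fields $s(\Pi J-\pi_J\Id)$ and $J\mathds1_\Ic$ thus have the same spatial average, which is~\eqref{eq:mean}.

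Finally, for $w\in\Rc_\e$, the relation $\int_UJ^\e:\D(w)=0$ takes the form
\[\int_{F_\e}\pi_J^\e\Div(w)=\int_U(\Pi J)^\e:\D(w)+\int_{F_\e\cap\e\Ic}J^\e:\D(w).\]
Choosing $w$ as in~\eqref{eq:infsup}, we get
\[\Big\|\pi_J^\e-\fint_{F_\e}\pi_J^\e\Big\|_{\Ld^\alpha(F_\e)}\lesssim\Lambda_\e\big(\|(\Pi J)^\e\|_{\Ld^2(U)}+\|J^\e\|_{\Ld^2(F_\e\cap\e\Ic)}\big).\]
As $\e\downarrow0$, the average on the left tends to $0$. So does the last norm, which is taken on a shrinking boundary layer. This proves the bound on $\pi_J$ in~\eqref{eq:apriori}. The bound on $\E[J]$ then follows from~\eqref{eq:stresslet} and~\eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cor}]
We prove at the same time that for each $E\in\Mo$ there is a sequence $(J_k)_k\subset\Sc_0$ such that
\begin{equation}\label{eq:approx}
\Pi J_k\to2q_E~\text{ in $\Ld^2(\Omega)$},\qquad\pi_{J_k}\to\Sigma_E~\text{ in $\Ld^\alpha(\Omega)$},\qquad\E[J_k]\to2\Bb E+(\bb:E)\Id.
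\end{equation}

\step1 Velocity.\\
As $E:\Id=0$ and $\Pi\Id=0$, the bound~\eqref{eq:apriori} shows that $\Pi J\mapsto E:\E[J]$ is a well-defined bounded linear form on $\Pi\Sc=\Pi\Sc_0$. By the Riesz theorem, there is a unique $q_E$ in the closure of $\Pi\Sc_0$ such that
\begin{equation}\label{eq:riesz}
\E[q_E:\Pi J]=E:\E[J]\qquad\text{for all $J\in\Sc$}.
\end{equation}
Since $\Pi q_E=q_E$, this says that $q_E-E\in\Sc^\perp=\Pc$, that is, $q_E=\D(\psi_E)+E$. For a field $q=\D(\psi)+E\in E+\Pc$, the incompressibility and rigidity constraints precisely mean $\Pi q=q$, so $\psi_E$ is admissible. If $q$ is any other admissible field, then $q-q_E=\Pi(q-q_E)$ is orthogonal to $\Sc$, hence to $\Pi\Sc$, hence to $q_E$. Therefore $\psi_E$ is the unique minimizer. It is linear in $E$, and $E:\Bb E\ge|\E[q_E]|^2=|E|^2$.

\step2 Pressure.\\
Choose $J_k\in\Sc_0$ with $\Pi J_k\to2q_E$. By~\eqref{eq:apriori}, the sequence $(\pi_{J_k})_k$ is Cauchy in $\Ld^\alpha(\Omega)$, and we call $\Sigma_E$ its limit. Each field $\Pi J_k-\pi_{J_k}\Id$ satisfies~\eqref{eq:cor}, and a subsequence converges almost surely in $\Ld^1_\loc$, so $\sigma_E$ satisfies it too. As the fluid domain is connected, \eqref{eq:cor} determines $\Sigma_E$ up to an additive constant, which is fixed by ergodicity and by $\E[\Sigma_E]=0$. In particular, $\Sigma_E$ is linear in $E$.

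By~\eqref{eq:stresslet}, the quantity $\bb:E=\frac1d\Tr\E[s(\sigma_E)]$ is well defined, and~\eqref{eq:mean} gives $\Tr\E[J_k]\to d\,\bb:E$. For $E'\in\Mo$, \eqref{eq:riesz} gives $E':\E[J_k]=\E[q_{E'}:\Pi J_k]\to2E':\Bb E$. This proves~\eqref{eq:approx}.
\end{proof}

\begin{rem}\label{rem:weak}
Let us replace $p$ by any exponent larger than $d\vee5$, and $\alpha$ by its conjugate. The inequalities of Morrey and H\"older turn~\eqref{eq:ext} into $\|\nabla P_nu\|_{\Ld^2}\lesssim_p\mu_n\|u\|_{W^{1,p}(I_n)}$, where $\mu_n^2:=\int_{I_n}\ell_n^{-5}$ is at most of order $\rho_n^{-(5-d)/2}$, $1+|\!\log\rho_n|$, or $1$, according as $d<5$, $d=5$, or $d>5$. Then~\eqref{eq:infsup} and the present subsection hold, with the same proofs, for $\Lambda_\e:=(1+\e^d\sum_n\mu_n^t)^{1/t}$ and $t:=\frac{2p}{p-2}$. Taking $p$ large, $U=B$, and the smallest choice of $\Nc_\e$, we recover the existence of correctors under the moment condition of~\cite[Theorem~1]{D}.
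\end{rem}

\subsection{Proof of Theorem~\ref{th:main}}
Fix sequences as in~\eqref{eq:approx} for $E\in\Ec$. Fix also a realization such that $\Lambda<\infty$ and such that~(c) holds for the countably many stationary fields that appear below. Note that $\mathds1_{F_\e}\cvf1-\lambda$ weakly-* in $\Ld^\infty(U)$. Let $\phi\in C^\infty_c(U)^d$ be divergence-free. We split the proof into five steps.

\step1 Test functions: there are divergence-free fields $\phi_\e\in\Rc_\e$ such that
\begin{equation}\label{eq:test}
\phi_\e\cvf\phi~\text{ in $H^1_0(U)$},\qquad\|\nabla\phi_\e-\nabla\phi-(\nabla\psi)^\e_{\D(\phi)}\|_{\Ld^2(U)}\to0.
\end{equation}
Write $\psi:=(\psi_E)_{E\in\Ec}$. We first recall from~\cite{D}, where the idea is attributed to~\cite{NSS}, why $\e\psi^\e\to0$ in $\Ld^p(U)$. On a cube $Q$ of side $\eta$, Sobolev's inequality gives
\[\|\e\psi^\e\|_{\Ld^p(Q)}\lesssim\|(\nabla\psi)^\e\|_{\Ld^2(Q)}+\eta^{-1}\|\e\psi^\e\|_{\Ld^2(Q)},\]
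and by~(c) the limit of the right-hand side is $\lesssim\eta^{d/2}$. Covering $U$ with such cubes, we get $\limsup_\e\|\e\psi^\e\|_{\Ld^p(U)}^p\lesssim\eta^{d(p/2-1)}$, and we let $\eta\downarrow0$.

Now consider $v:=\phi+\e\psi^\e_{\D(\phi)}\in H^1_0(U)^d$. Up to errors bounded pointwise by $C_\phi|\e\psi^\e|$, we have $\nabla v=\nabla\phi+(\nabla\psi)^\e_{\D(\phi)}$ and $\D(v)=q^\e_{\D(\phi)}$. The last field is trace-free and vanishes in the particles. Moreover, $\psi$ is affine in each particle, so that $\|\psi\|_{\Ld^\infty(I_n)}\lesssim\|\psi\|_{\Ld^p(I_n)}$. Proposition~\ref{prop:key} with $g:=\Div(v)$ therefore yields a field $w$ with $\|\nabla w\|_{\Ld^2(U)}\lesssim C_\phi\Lambda_\e\|\e\psi^\e\|_{\Ld^p(U)}\to0$, and $\phi_\e:=v-w$ has the required properties.

\step2 Main identity: if $v_\e\in\Rc_\e$, if $v_\e\cvf v$ in $H^1_0(U)$ along a sequence $\e\downarrow0$, and if $\Div(v_\e)$ is bounded in $\Ld^p(U)$, then
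\begin{equation}\label{eq:key}
\int_U\Big(2\D(\phi_\e):\D(v_\e)-\Sigma^\e_{\D(\phi)}\Div(v_\e)\Big)\to\int_U\Big(2\Bb\D(\phi):\D(v)+(\bb:\D(\phi))\Div(v)\Big).
\end{equation}
By~\eqref{eq:test}, the left-hand side is $\int_U\sigma^\e_{\D(\phi)}:\D(v_\e)+o(1)$. It thus suffices to show, for $E\in\Ec$ and $\zeta\in C^\infty_c(U)$,
\[\int_U\zeta\,\sigma_E^\e:\D(v_\e)\to\int_U\zeta\,\big(2\Bb E+(\bb:E)\Id\big):\D(v).\]
Let $J_k$ be as in~\eqref{eq:approx}. As $J_k$ is divergence-free and $v_\e\to v$ strongly in $\Ld^2(U)$,
\[\int_U\zeta J_k^\e:\D(v_\e)=-\int_UJ_k^\e:(v_\e\otimes\nabla\zeta)\to\int_U\zeta\,\E[J_k]:\D(v).\]
For small $\e$, the field $\zeta\D(v_\e)$ vanishes on $\e\Ic$, so that
\[\int_U\zeta(\sigma_E-J_k)^\e:\D(v_\e)=\int_U\zeta(2q_E-\Pi J_k)^\e:\D(v_\e)-\int_U\zeta(\Sigma_E-\pi_{J_k})^\e\Div(v_\e).\]
By H\"older's inequality and~(c), the upper limit of the absolute value of this expression is at most $C(\|2q_E-\Pi J_k\|_{\Ld^2(\Omega)}+\|\Sigma_E-\pi_{J_k}\|_{\Ld^\alpha(\Omega)})$, with $C$ independent of $k$. We let $k\uparrow\infty$.

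\step3 Velocity.\\
Testing~\eqref{eq:st-het} with $u_\e$ shows that $u_\e$ is bounded in $H^1_0(U)$. Let $u$ be a weak limit point, which is divergence-free. Testing~\eqref{eq:st-het} with $\phi_\e$ and using~\eqref{eq:key} with $v_\e:=u_\e$, we find
\[2\int_U\Bb\D(\phi):\D(u)=(1-\lambda)\int_Uf\cdot\phi.\]
As $\phi$ is arbitrary, $u=\bar u$, and the whole family $u_\e$ converges weakly to $\bar u$. Next, we take $v_\e:=u_\e-\phi_\e$ in both~\eqref{eq:st-het} and~\eqref{eq:key}. By~\eqref{eq:st-hom}, this gives
\begin{multline}\label{eq:strong}
\int_U|\nabla(u_\e-\phi_\e)|^2=2\int_U|\!\D(v_\e)|^2=\int_{F_\e}f\cdot v_\e-2\int_U\D(\phi_\e):\D(v_\e)\\
\to2\int_U\Bb\D(\bar u-\phi):\D(\bar u-\phi)\lesssim\|\nabla(\bar u-\phi)\|_{\Ld^2(U)}^2.
\end{multline}

\step4 Pressure: the function $Q_\e:=S_\e-\bar S-\bb:\D(\phi)-\Sigma^\e_{\D(\phi)}$ satisfies
\begin{equation}\label{eq:pres}
\limsup_{\e\downarrow0}\|Q_\e\|_{\Ld^\alpha(F_\e)}\lesssim\Lambda\|\nabla(\bar u-\phi)\|_{\Ld^2(U)}.
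\end{equation}
Since $\int_{F_\e}S_\e$, $\int_U\bar S$, $\int_U\D(\phi)$, and $\E[\Sigma_E]$ all vanish, we have $\fint_{F_\e}Q_\e\to0$. It thus suffices to bound $\int_{F_\e}Q_\e\Div(v_\e)$, where $v_\e\in\Rc_\e$ is the field associated with $Q_\e$ by~\eqref{eq:infsup}. Along a sequence that realizes the upper limit, we may assume $v_\e\cvf v$ in $H^1_0(U)$, with $\|\nabla v\|_{\Ld^2(U)}\lesssim\Lambda$. By~\eqref{eq:st-het},
\begin{multline*}
\int_{F_\e}Q_\e\Div(v_\e)=2\int_U\D(u_\e-\phi_\e):\D(v_\e)+\int_U\Big(2\D(\phi_\e):\D(v_\e)-\Sigma^\e_{\D(\phi)}\Div(v_\e)\Big)\\
-\int_{F_\e}f\cdot v_\e-\int_U\big(\bar S+\bb:\D(\phi)\big)\Div(v_\e).
\end{multline*}
The first term is controlled by~\eqref{eq:strong}. By~\eqref{eq:key} and~\eqref{eq:st-hom}, the sum of the other three tends to $2\int_U\Bb\D(\phi-\bar u):\D(v)$. This proves~\eqref{eq:pres}.

\step5 Conclusion.\\
For bounded $\xi$, the ergodic theorem gives
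\[\limsup_{\e\downarrow0}\big(\|(\nabla\psi)^\e_{\xi-\D(\phi)}\|_{\Ld^2(U)}+\|\Sigma^\e_{\xi-\D(\phi)}\|_{\Ld^\alpha(U)}\big)\lesssim\|\xi-\D(\phi)\|_{\Ld^2(U)}.\]
Combining this with~\eqref{eq:test}, \eqref{eq:strong}, and~\eqref{eq:pres}, and letting $\phi\to\bar u$ in $H^1_0(U)$, we obtain~(ii). As $\Sigma^\e_\xi\mathds1_{F_\e}=\Sigma^\e_\xi\cvf0$ in $\Ld^\alpha(U)$, the convergence of the pressure in~(i) follows from~(ii) by letting $\xi\to\D(\bar u)$ in $\Ld^2(U)$.

We turn to~(iii). If $\bar u\in W^{2,r}(U)^d$ with $r>d$, then $\D(\bar u)$ is bounded and we can take $\xi:=\D(\bar u)$ in~(ii). This gives~\eqref{eq:corr} with $V=U$, because $u_\e-\bar u-\e\psi^\e_\xi\to0$ in $\Ld^2(V)$ and
\[\|\nabla(\e\psi^\e_\xi)-(\nabla\psi)^\e_\xi\|_{\Ld^2(V)}\lesssim\|\e\psi^\e\|_{\Ld^p(U)}\|\nabla^2\bar u\|_{\Ld^d(V)}\to0.\]
For $V\Subset U$, by~(d), the same argument applies to $\xi:=\D(\bar u)\mathds1_{V'}$ with $V\subset V'\Subset U$, and we let $V'\uparrow U$.\qed

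\section{Comparison with the original statement}

This last section relates our formulation to that of~\cite{D}. It plays no role in the above proofs.

\subsection{Assumptions}\label{sec:geom}
In~\cite{D}, non-degeneracy at a point $z\in\partial I_n$ provides orthonormal coordinates $(x_1,x')$ centered at $z$ in which $I_n\cup K_n$ does not meet the parabolic domain
\[\Gamma:=B_\delta\cap\{\varphi_-(x')<x_1<\varphi_+(x')\},\qquad\varphi_+:=c_+|x'|^2,\qquad\varphi_-:=-\rho+c_-|x'|^2,\]
where $0\le\rho\le\delta$, $|c_\pm|\le\frac1\delta$, and $c_+-c_-\ge\delta$. The moment bound there concerns $\rho_{n;U,\e}$, the infimum over $z$ of the supremum of the admissible values of $\rho$. We show that, for some $r\simeq1$, the existence of such a domain implies
\begin{equation}\label{eq:gap}
\dist(y,K_n)\gtrsim\rho+|y-z|^2\qquad\text{for all $y\in\partial I_n\cap B_{r/2}(z)$}.
\end{equation}

The interior ball of $I_n$ at $z$ misses $\Gamma$, so it is $B_\delta(\delta e_1)$, up to a reflection if $\rho=0$. The exterior ball is then $B_\delta(-\delta e_1)$. Hence, inside $B_{2r}$, both $K_n\cap\{x_1\ge\varphi_+\}$ and $\overline{I_n}\cap\{x_1\le\varphi_-\}$ lie in the slab $\{|x_1|\le4r^2/\delta\}$, and have volume $\lesssim r^{d+1}$. On the other hand, each point of $K_n$ or of $\overline{I_n}$ is the vertex of an open cone of height $r$ and volume $\gtrsim r^d$ that lies in the same set, and such a cone cannot cross $\Gamma$. For small $r$ it follows that
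\[K_n\cap B_r\subset\{x_1\le\varphi_-\},\qquad\overline{I_n}\cap B_r\subset\{x_1\ge\varphi_+\}.\]
The function $x_1-\varphi_-(x')$ is $3$-Lipschitz in $B_r$, it is nonpositive on $K_n\cap B_r$, and at $y$ it is at least $\rho+\delta|y'|^2$, where $|y'|\simeq|y|$. This proves~\eqref{eq:gap}.

Taking for $Z_n$ a maximal $\frac r2$-separated subset of $\partial I_n$, we obtain~(G) with a smaller value of $\delta$, and also $\rho_n\gtrsim\rho_{n;U,\e}$. (Decreasing $\delta$ is harmless for $\Nc_\e$, about which we only use that $F_\e\cap\e\Ic$ lies within $3\e$ of $\partial U$.) As $\frac d4\le\frac d2-1$ for $d\ge4$, the moment bound of~\cite[Theorem~3]{D} then implies~(M).

If the parabolic condition is imposed at every $z\in\partial I_n$, as it is worded in~\cite{D}, then~\eqref{eq:gap} even bounds the gaps from below. We make no use of this. The condition is evidently meant as it is used in~\cite[Lemma~3.3]{D}, namely at well-separated quasi-contact points, away from which the gap is of order one. Under that reading, \eqref{eq:gap} again gives~(G) and~(M), with $Z_n$ the set of those points, or an arbitrary point if there is none.

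\subsection{Boundary regularity}\label{sec:edge}
We finally justify Remark~\ref{rem:Lip}. Let $d=3$, consider uniformly separated balls centered at the points of a Mat\'ern hard-core process, and choose the smallest $\Nc_\e$. By isotropy, $\Bb$ is a multiple of the identity. Let $U$ be the product of a circular sector, with opening $\frac{3\pi}2$ and vertex $(1,0)$, with the interval $(0,1)$. In polar coordinates at the vertex, let $H:=r^{2/3}\sin(\frac23\theta)$. Let $\chi$ be a smooth cut-off with small support, equal to $1$ near the midpoint of the re-entrant edge.

As $H\partial_3\chi\in W^{1,4}_0(U)$ has zero mean, it is the divergence of some $b\in W^{2,4}_0(U)^3$, see~\cite[Section~III.3]{Galdi}. Since $H$ is harmonic, $\bar u:=\chi He_3-b$ solves~\eqref{eq:st-hom} with $\bar S=0$ and some $f\in\Ld^4(U)^3$. Where $\chi=1$, we have
\[\D(\bar u)=E_1\partial_1H+E_2\partial_2H-\D(b),\qquad E_j:=\tfrac12(e_j\otimes e_3+e_3\otimes e_j).\]
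Suppose that $\psi^\e_{\D(\bar u)}\in H^1(U)^3$ for all small $\e$. The Hessian of $H$ is a constant multiple of $r^{-4/3}$ times an orthogonal $2\times2$ matrix, and $r^{-4/3}$ is not square-integrable near the edge. As correctors are affine in each particle, this forces $\psi_{E_1}(\frac x\e)=0$ at all edge points $x$ near the midpoint such that $\frac x\e\in\Ic$. As $x$ and $\e$ vary, the points $\frac x\e$ fill the far part of a sector in the plane $\{x_2=0\}$, which almost surely meets some particle. On that intersection we get $\D(\psi_{E_1})_{13}=0$, whereas rigidity requires the value $-\frac12$. Hence, almost surely, the first norm in~\eqref{eq:corr} with $V=U$ is infinite along a sequence $\e\downarrow0$.

\begin{thebibliography}{99}

\bibitem{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg.
\newblock Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions~II.
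\newblock {\em Comm. Pure Appl. Math.}, 17:35--92, 1964.

\bibitem{ACM}
C.~Amrouche, P.~G. Ciarlet, and C.~Mardare.
\newblock On a lemma of Jacques-Louis Lions and its relation to other fundamental results.
\newblock {\em J. Math. Pures Appl.}, 104:207--226, 2015.

\bibitem{BB}
J.~Bourgain and H.~Brezis.
\newblock On the equation $\operatorname{div}Y=f$ and application to control of phases.
\newblock {\em J. Amer. Math. Soc.}, 16:393--426, 2003.

\bibitem{DRS}
L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and K.~Schumacher.
\newblock A decomposition technique for John domains.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 35:87--114, 2010.

\bibitem{D}
M.~Duerinckx.
\newblock Effective viscosity of random suspensions without uniform separation.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 39(5):1009--1052, 2022.
\newblock Statements are numbered as in arXiv:2008.13188.

\bibitem{DG-19}
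M.~Duerinckx and A.~Gloria.
\newblock Corrector equations in fluid mechanics: Effective viscosity of colloidal suspensions.
\newblock {\em Arch. Ration. Mech. Anal.}, 239:1025--1060, 2021.

\bibitem{DG-21}
M.~Duerinckx and A.~Gloria.
\newblock Continuum percolation in stochastic homogenization and the effective viscosity problem.
\newblock {\em Arch. Ration. Mech. Anal.}, 247:26, 2023.

\bibitem{Duran}
R.~G. Dur\'an.
\newblock An elementary proof of the continuity from $L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the divergence.
\newblock arXiv:1103.3718.

\bibitem{DLG}
R.~G. Dur\'an and F.~L\'opez Garc\'ia.
\newblock Solutions of the divergence and Korn inequalities on domains with an external cusp.
\newblock arXiv:0906.2775.

\bibitem{DMRT}
R.~G. Dur\'an, M.~A. Muschietti, E.~Russ, and P.~Tchamitchian.
\newblock Divergence operator and Poincar\'e inequalities on arbitrary bounded domains.
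\newblock {\em Complex Var. Elliptic Equ.}, 55:795--816, 2010.

\bibitem{Galdi}
G.~P. Galdi.
\newblock {\em An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}.
\newblock Springer, New York, second edition, 2011.

\bibitem{GVGL}
D.~G\'erard-Varet and A.~Girodroux-Lavigne.
\newblock Homogenization of stiff inclusions through network approximation.
\newblock arXiv:2106.06299.

\bibitem{JKK}
R.~Jiang, A.~Kauranen, and P.~Koskela.
\newblock Solvability of the divergence equation implies John via Poincar\'e inequality.
\newblock arXiv:1307.1340.

\bibitem{JKO94}
V.~V. Jikov, S.~M. Kozlov, and O.~A. Ole\u{\i}nik.
\newblock {\em Homogenization of differential operators and integral functionals}.
\newblock Springer, Berlin, 1994.

\bibitem{MT}
F.~Murat and L.~Tartar.
\newblock $H$-convergence.
\newblock In {\em Topics in the mathematical modelling of composite materials}, pages 21--43. Birkh\"auser, Boston, 1997.

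\bibitem{NSS}
S.~Neukamm, M.~Sch\"affner, and A.~Schl\"omerkemper.
\newblock Stochastic homogenization of nonconvex discrete energies with degenerate growth.
\newblock {\em SIAM J. Math. Anal.}, 49(3):1761--1809, 2017.

\end{thebibliography}

\end{document}
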